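# Testing criteria for discrete spectrum on infinite metric graphs, and the phase diagram of diagonal combs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Düfel, Kennedy, Mugnolo, Plümer and Täufer characterised compact Sobolev embeddings on infinite metric graphs by a tail condition on all functions of the unit ball. They used it to find a spectral phase transition on diagonal combs. We show that one explicit sequence of test functions suffices on every graph. On graphs of bounded tree-width we reduce the criterion to one matrix of bounded size per vertex, and on trees to an explicit scalar. All three tests estimate the bottom of the essential spectrum from both sides. We also prove a volume criterion with optimal constant. For diagonal combs we determine the spectrum and its type at and below the transition, and two-term eigenvalue asymptotics above it.

## 1. Introduction

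Let $G$ be a connected, locally finite metric graph with infinitely many edges, each of finite length. We write $\|\cdot\|$ for the $L^2$ norm. Functions are real except in Section 7.3.

Every $f\in H^1(G)$ extends continuously to the ends of $G$ and vanishes at the ends of infinite volume. The functions vanishing at all ends form the closure of the compactly supported ones [3, Section 3].

For any set $D$ of vertices and ends, let $K_D=\{f\in H^1(G):f|_D=0\}$, and let $H$ be the operator of the form $\|f'\|^2$ on $K_D$. This covers the Neumann, Friedrichs and mixed realisations. Put
$$\Sigma=\inf\sigma_{\rm ess}(H)\in[0,\infty].$$
The spectrum is discrete exactly when $\Sigma=\infty$. In that case $N(\lambda)$ denotes the number of eigenvalues below $\lambda$.

The *diagonal comb* $G_\alpha$ is the shaft $(0,1]$ with a tooth of length $x_n=n^{-\alpha}$ attached at each point $x_n$, $n\ge1$. On combs we take $D=\emptyset$.

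### Previous results

**General graphs.** By [1, Theorem 3.1], a closed subspace $K\subset H^1(G)$ embeds compactly in $L^2(G)$ if and only if
$$\inf_{C\text{ compact}}\ \sup\{\|f\|_{L^2(G\setminus C)}:f\in K,\ \|f\|_{H^1}\le1\}=0.\tag{1}$$
Capacitary criteria in the style of Maz'ya [4] replace the supremum over all functions by one over all compact sets. A sufficient volume condition is given in [1, Theorem 3.7]. It allows finitely many ends of infinite volume and rests on integrability of the distance to them.

**Trees.** Explicit criteria are known for radial trees [5] and for the Friedrichs realisation on trees without leaves [6]; see also [1, Proposition 3.2]. Hardy inequalities on general trees are characterised in [7, 8, 9] for functions constrained only at the root. For Lebesgue measure, such an inequality forces finite volume.

**Combs.** The spectrum on $G_\alpha$ is discrete if and only if $\alpha>1/2$ [1, Theorem 3.4]. The bottom of the spectrum at $\alpha=1/2$ is left open in [1, Remark 3.6]. Kennedy, Mugnolo and Täufer [2] proved
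$$cj^{4\alpha-2}\le\lambda_j\le Cj^{2\alpha}\quad(\tfrac12<\alpha<1),\qquad \frac{cj^2}{\log^4j}\le\lambda_j\le\frac{Cj^2}{\log^2j}\quad(\alpha=1).$$
They suggested that the exponent $4\alpha-2$ might be the correct one.

### New results

**One test sequence on every graph.** Let $K\subset H^1(G)$ be any closed subspace. Define $S:K\to K$ by $\langle Sf,g\rangle_{H^1}=\int fg$. The embedding of $K$ in $L^2$ is compact if and only if $\|S\|_{\rm ess}=0$. For $K=K_D$ we have $\|S\|_{\rm ess}=(1+\Sigma)^{-1}$.

Fix a dense sequence $(y_n)$ in $G$ and positive integers $k_n$. Let $P_n$ be the orthogonal projection of $K$ onto
$$K_n=\{f\in K:f(y_1)=\dots=f(y_n)=0\},$$
and put $S_n=P_nSP_n$. Let $e_n$ be a unit vector in $K_{n-1}\ominus K_n$, that is, the normalised reproducing kernel of $K_{n-1}$ at $y_n$. Set
$$f_n=S_{n-1}^{k_n}e_n,\qquad r_n=\|f_n\|^2/\|f_n\|_{H^1}^2,$$
with $r_n=0$ if $K_n=K_{n-1}$. Thus $f_n$ is a Green function to which a resolvent has been applied $k_n$ times.

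**Theorem 1.** *If $\kappa=\limsup(\log n)/k_n<\infty$, then*
$$\limsup r_n\le\|S\|_{\rm ess}\le e^{\kappa}\limsup r_n.$$
*In particular, the embedding is compact if and only if $r_n\to0$. For $\kappa=0$ this is an exact formula for $\|S\|_{\rm ess}$.*

So, in the full generality of [1], condition (1) needs to be checked on one sequence only. The next two theorems remove the iteration. From now on, except in Section 2, $K=K_D$.

**A finite-dimensional test.** Let $\dot K$ be the completion of $K$ in the norm $(|f(o)|^2+\|f'\|^2)^{1/2}$, where $o\in G$ is fixed. It is a space of continuous functions. For open $U$, let $K(U)$ and $\dot K(U)$ be the subspaces of functions vanishing outside $U$. Define
$$\tau_U(h)=\sup\Big\{\Big(\int_Uhf\Big)^2:f\in K(U),\ \|f'\|\le1\Big\}.$$
When finite, this is the energy of the weak solution $u\in\dot K(U)$ of $-u''=h$.

Insert vertices of degree two so that $G$ is simple and its edge lengths tend to $0$. This does not change $H$. Enumerate the vertices as $v_1,v_2,\dots$. For $n\ge2$, let $U_n$ be the component of $G\setminus\{v_1,\dots,v_{n-1}\}$ containing $v_n$, and let
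$$\mathcal H_n=\Big\{h|_{U_n}:h\in\dot K,\ \int h'f'=0\text{ for all }f\in K(U_n\setminus\{v_n\})\Big\}.$$
This space of harmonic functions has dimension at most $w_n=\#\partial U_n+1$. Let $B_n$ be the positive operator on $\mathcal H_n$ with $\langle B_nh,h\rangle_{L^2}=\tau_{U_n}(h)$. If $\mathcal H_n\not\subset L^2(U_n)$, or if $\tau_{U_n}$ is not finite on $\mathcal H_n$, put $\|B_n\|=\operatorname{tr}B_n^{1/2}=\infty$.

**Theorem 2.** *For every $G$, $D$ and enumeration,*
$$\limsup\|B_n\|\le\frac1\Sigma\le\frac{64}{\pi^2}\limsup\big(\operatorname{tr}B_n^{1/2}\big)^2.$$
*If $G$ has finite tree-width, the enumeration can be chosen with $\sup w_n<\infty$. For every such enumeration, the spectrum is discrete if and only if $\|B_n\|\to0$.*

This includes ladders, strips of bounded width, cacti, and all graphs of finite Betti number. For unbounded $w_n$ we claim only the two inequalities.

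**An explicit formula on trees.** Let $G$ be a tree rooted at a vertex. For $x$ inside an edge, let $T_x$ be the component of $G\setminus\{x\}$ not containing the root. Its effective conductance is
$$c(x)=\inf\Big\{\int_{T_x}f'^2:f\in K,\ f(x)=1\Big\}.$$
For $y\in T_x$ put $h_x(y)=\exp(-\int_{[x,y]}c)$, and define
$$M(x)=\int_{T_x}h_x^2,\qquad A(x)=\int_{T_x}h_x^2M^2,\qquad a(x)=\frac{A(x)}{M(x)}.$$
Set $a(x)=\infty$ if $M(x)=\infty$. Let $a_\infty$ be the upper limit of $a(x)$ as $x$ leaves every compact set.

**Theorem 3.** *For every tree and every $D$, we have $a_\infty\le1/\Sigma\le4a_\infty$. The constant $4$ is optimal.*

**A sharp volume criterion.** On an arbitrary graph, call a path or ray *grounded* if it leads to an element of $D$ or to an end of infinite volume. Let $\rho(x)$ be the infimum of the lengths of grounded paths and rays from $x$. Put $V(r)=|\{\rho>r\}|$.

**Theorem 4.** *Suppose that $\rho$ is finite and $V(r)<\infty$ for all $r>0$. Then*
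$$\frac1\Sigma\le4\limsup_{r\to0}rV(r),$$
*and the constant $4$ is optimal. If $\int_0^1V<\infty$, then the spectrum is discrete and*
$$N(\lambda)\le2\lambda\int_0^{\lambda^{-1/2}}V(r)\,dr.$$

Thus $rV(r)\to0$ replaces the stronger condition $\int_G\rho=\int_0^\infty V<\infty$, and any number of ends is allowed. If $V(r)=O(r^{1-d})$ with $1<d<2$, then $N(\lambda)=O(\lambda^{d/2})$. The comb $G_{1/d}$ attains this order, by the next theorem.

**The combs.** Let $\mathcal R=\{k^2:\cos(kx_n)=0\text{ for some }n\}$. This set is locally finite.

**Theorem 5.**

*(a) Let $0<\alpha\le1/2$. Put $\Sigma_\alpha=0$ for $\alpha<1/2$ and $\Sigma_{1/2}=1/8$. Then*
$$\sigma(H)=\sigma_{\rm ac}(H)=[\Sigma_\alpha,\infty).$$
*The absolutely continuous spectrum is simple, the singular continuous spectrum is empty, and every eigenvalue lies in $\mathcal R$.*

*(b) Let $\alpha>1/2$ and $t=\sqrt\lambda/\pi\to\infty$. If $\alpha\ne1$, then*
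$$N(\lambda)=(2^{1/\alpha}-1)\zeta(1/\alpha)\,t^{1/\alpha}+(1+\zeta(\alpha))\,t+O\big(t^{1/(2\alpha)}+t^{1/(1+\alpha)}\big).$$
*If $\alpha=1$, then $N(\lambda)=t\log(4t)+2\gamma t+O(\sqrt t\log t)$, where $\gamma$ is Euler's constant.*

Part (a) answers the question in [1, Remark 3.6]. Part (b) closes the gaps in [2] and shows that the upper bounds there have the right order:
$$\lambda_j\sim\pi^2\Big(\frac{j}{(2^{1/\alpha}-1)\zeta(1/\alpha)}\Big)^{2\alpha}\quad(\tfrac12<\alpha<1),\qquad\lambda_j\sim\frac{\pi^2j^2}{\log^2j}\quad(\alpha=1).$$

**Sources of the methods.** Theorem 1 uses the power method. Theorem 2 adapts the Bellman function with a parameter of Culiuc and Treil [10], who credit that idea to Nazarov. We replace their polynomial lemma by Lemma 7, which gives a bound resembling the bounds by sums of Hankel singular values in control theory. The quantity in Theorem 3 is a ground-state transform of the mass–energy quantity of [8, 9]. Theorem 5(a) uses ideas of Weidmann [12] and Carmona [13]. Zeta values arise in Theorem 5(b) as they do in the work of Lapidus and Pomerance on fractal strings.

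## 2. Proof of Theorem 1

Since $(y_n)$ is dense, $P_n\to0$ strongly. The unit vectors $f_n/\|f_n\|_{H^1}\in K_{n-1}$ therefore tend weakly to $0$. This gives the lower bound.

Fix $b>e^\kappa\limsup r_n$. Then $\delta_n=(r_n/b)^{k_n}=O(n^{-q})$ for some $q>1$. Let $\psi\in C_c^\infty(\mathbb R)$ vanish on $(-\infty,b]$. It suffices to show that $\psi(S)$ is compact.

Take $n$ large, with $K_n\ne K_{n-1}$. The moments $m_j=\langle S_{n-1}^je_n,e_n\rangle_{H^1}$ are log-convex, $m_0=1$, and $m_{2k_n+1}/m_{2k_n}=r_n$. Hence $m_{2k_n}\le r_n^{2k_n}$. The spectral projection $E=1_{(b,\infty)}(S_{n-1})$ consequently satisfies
$$\|Ee_n\|_{H^1}\le\delta_n<1.$$

Let $p$ and $\tilde p$ be the orthogonal projections onto the lines spanned by $e_n$ and $(1-E)e_n$. Then $\|p-\tilde p\|\le\delta_n$. We have $S_n=(1-p)S_{n-1}(1-p)$ and $\|S_{n-1}\|\le1$. So $\tilde S=(1-\tilde p)S_{n-1}(1-\tilde p)$ satisfies $\|\tilde S-S_n\|\le2\delta_n$.

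The operator $\tilde S$ commutes with $E$. It agrees with $S_{n-1}$ on the range of $E$ and is at most $b$ on the kernel of $E$. Therefore $\psi(\tilde S)=\psi(S_{n-1})$. By Fourier inversion and Duhamel's formula, $\psi$ is operator Lipschitz. Thus
$$\|\psi(S_{n-1})-\psi(S_n)\|\le C_\psi\delta_n.$$

It follows that $\psi(S_n)$ converges in norm. The limit is $0$, since $S_n\to0$ strongly. Each $\psi(S)-\psi(S_n)$ is compact, because $S-S_n$ has finite rank. Hence $\psi(S)$ is compact. ∎

## 3. Preliminaries

Put $\lambda(U)=\inf\{\|f'\|^2:f\in K(U),\ \|f\|=1\}$.

**Lemma 6.** *Let $U$ be open with finite nonempty boundary.*

1. *If $f\in\dot K$ vanishes on $\partial U$, then $1_Uf\in\dot K(U)$. Moreover, $K(U)$ is dense in the Hilbert space $\dot K(U)$ with norm $\|f'\|$.*
2. *$\dot K\cap L^2=K$.*
3. *If $\lambda(U)>0$, every $h\in\dot K$ is square integrable on $U$.*
4. *(Persson's formula.) $\Sigma=\sup_{C\text{ compact}}\lambda(G\setminus C)$.*

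*Proof.* For $v\in\partial U\setminus D$, take a small tent function $\chi_v\in K$ that equals $1$ at $v$ and vanishes on the rest of $\partial U$.

(1) If $f_j\in K$ tend to $f$, then $1_U(f_j-\sum_vf_j(v)\chi_v)\in K(U)$ tend to $1_Uf$.

(2) A function in $\dot K\cap L^2$ lies in $H^1$, so it vanishes at ends of infinite volume. Vertices and ends of finite volume are reached by paths or rays of finite length. Evaluation at them is therefore continuous in the norm of $\dot K$.

(3) The function $1_U(h-\sum_vh(v)\chi_v)$ lies in $\dot K(U)$. It is square integrable by (1) and Fatou's lemma.

(4) We may take $C$ to be a finite union of edges. Dirichlet conditions at its vertices change the resolvent by a finite-rank operator. They split off a part on $C$ with discrete spectrum, so $\Sigma\ge\lambda(G\setminus C)$. Conversely, normalised near-minimisers along an exhaustion tend weakly to $0$ in $L^2$, so the lower limit of their energies is at least $\Sigma$. ∎

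We also use the weighted Hardy inequality of Kac–Krein and Muckenhoupt [11]. For a Borel measure $\nu$ on $(0,\infty)$ and a locally absolutely continuous $u$ with $u(0)=0$,
$$\int u^2\,d\nu\le4\Big(\sup_{r>0}r\,\nu((r,\infty))\Big)\int_0^\infty u'^2.\tag{2}$$

## 4. Proof of Theorem 2

By Lemma 6(1), an element of $\mathcal H_n$ is determined by its values on $\partial U_n\cup\{v_n\}$. Hence $\dim\mathcal H_n\le w_n$.

### The lower bound

Assume $\Sigma>0$. Once both endpoints of an edge have been listed, that edge misses all later $U_n$. So $\liminf\lambda(U_n)\ge\Sigma$ by Lemma 6(4). For large $n$, Lemma 6(3) gives $\mathcal H_n\subset L^2$, and Cauchy–Schwarz gives $\|B_n\|\le1/\lambda(U_n)$.

### The upper bound

**Lemma 7.** *Let $R(s)=\sum_ic_i/(1+st_i^2)$ be a finite sum with $c_i\in\mathbb R$, $t_i>0$ and $\sum t_i\le\sigma$. Then, for $s_0\ge0$,*
$$R(s_0)^2\le\frac{2\sigma}\pi\int_0^\infty R(s_0+s)^2\,\frac{ds}{\sqrt s}.$$

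*Proof.* The function $R(s_0+\cdot)$ has the same form with smaller $t_i$. We may therefore take $s_0=0$, and also assume the $t_i$ distinct. With $u(x)=\sum c_ie^{-t_ix}$,
$$\int_0^\infty R(s)^2\frac{ds}{\sqrt s}=\pi\sum_{i,j}\frac{c_ic_j}{t_i+t_j}=\pi\int_0^\infty u^2.$$
Let $(u_j)$ be an orthonormal basis of the span of these exponentials in $L^2(0,\infty)$. Differentiation preserves the span and has trace $-\sum t_i$ on it. Thus
$$\sum_ju_j(0)^2=-2\sum_j\langle u_j',u_j\rangle=2\sum_it_i.$$
Cauchy–Schwarz now gives $R(0)^2=u(0)^2\le2\sigma\int u^2$. ∎

Suppose that $\operatorname{tr}B_n^{1/2}\le\sigma<\infty$ for all $n>m$, where $m\ge1$. Put $\Omega_n=G\setminus\{v_1,\dots,v_n\}$.

**Step 1: an orthogonal decomposition.** For $n>m$, let $\phi_n$ be a unit vector in $\dot K(U_n)\ominus\dot K(U_n\setminus\{v_n\})$. If $v_n\in D$, put $\phi_n=0$. Then $\phi_n$ is affine on edges and belongs to $\mathcal H_n\subset L^2$. Hence $\phi_n\in K$ by Lemma 6(2).

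In the energy inner product, $K(U_n)$ is the orthogonal sum of $\mathbb R\phi_n$ and the spaces $K(U)$, where $U$ runs over the components of $U_n\setminus\{v_n\}$. Therefore
$$\tau_{U_n}(h)=\langle h,\phi_n\rangle_{L^2}^2+\sum_U\tau_U(h).\tag{3}$$
A component $U$ that contains a vertex equals $U_j$, where $v_j$ is its first vertex. Call such a $j$ a *child* of $n$. Restriction to $U_j$ maps $\mathcal H_n$ into $\mathcal H_j$.

**Step 2: telescoping.** Fix $g\in L^2(G)$ with $\|g\|=1$. For $s\ge0$ put
$$\Phi_n=\min_{h\in\mathcal H_n}\Big(\|g-h\|^2_{L^2(U_n)}+s\,\tau_{U_n}(h)\Big).$$
The minimiser is $(1+sB_n)^{-1}\Pi_ng$, where $\Pi_n$ is the $L^2$ projection onto $\mathcal H_n$. Define
$$R_n(s)=\langle(1+sB_n)^{-1}\Pi_ng,\phi_n\rangle_{L^2},$$
so that $R_n(0)=\langle g,\phi_n\rangle_{L^2}$. Restricting the minimiser to the children and using (3), we obtain
$$\Phi_n\ge sR_n(s)^2+\sum_{j\text{ child of }n}\Phi_j.$$
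Let $\Psi_n$ be the sum of $\Phi_j$ over those $j$ for which $U_j$ is a component of $\Omega_n$. Then $\Psi_{n-1}-\Psi_n\ge sR_n(s)^2$ and $\Psi_n\ge0$. The choice $h=0$ shows that $\Psi_m\le1$. Hence, for $s>0$,
$$\sum_{n>m}R_n(s)^2\le1/s.\tag{4}$$

**Step 3: passing to $s=0$.** Let $I(s)$ be a finite partial sum of the series in (4), and let $I^*=\sup_{s\ge0}I(s)<\infty$. Each $B_n$ is positive definite, since $K(U_n)$ is dense in $L^2(U_n)$. So Lemma 7 applies to each $R_n$ and gives
$$I^*\le\frac{2\sigma}\pi\int_0^\infty\min(I^*,1/s)\frac{ds}{\sqrt s}=\frac{8\sigma}\pi\sqrt{I^*}.$$
Thus $\sum_{n>m}\langle g,\phi_n\rangle_{L^2}^2\le(8\sigma/\pi)^2$. By duality,
$$\Big\|\sum_{n>m}c_n\phi_n\Big\|\le\frac{8\sigma}\pi\Big(\sum c_n^2\Big)^{1/2}.\tag{5}$$

**Step 4: conclusion.** Let $C$ be a finite union of closed edges containing $v_1,\dots,v_m$ and all edges longer than $\varepsilon$. Take $f\in K(G\setminus C)$.

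Since $\dot K(\Omega_{n-1})=\mathbb R\phi_n\oplus\dot K(\Omega_n)$, there is an energy-orthogonal expansion $f=f_0+\sum_{n>m}c_n\phi_n$ in which $f_0$ vanishes at every vertex. The function $f-f_0$ is affine on edges, so $f_0=0$ on $C$. Hence $\|f_0\|\le\varepsilon\|f'\|$. By (5),
$$\|f\|\le(8\sigma/\pi+\varepsilon)\|f'\|.$$
Lemma 6(4) now gives the upper bound.

### Bounded tree-width

Finite tree-width means that there is a tree whose nodes $t$ carry vertex sets $X_t$ (bags) of bounded size, with two properties. The endpoints of each edge lie in a common bag, and the nodes whose bags contain a given vertex form a nonempty subtree. Subdividing edges requires only additional bags of size at most three.

Root this tree, and let $t(v)$ be the node nearest the root whose bag contains $v$. Enumerate the vertices so that $u$ precedes $v$ whenever $t(u)$ is a proper ancestor of $t(v)$. This is possible because each $v$ has only finitely many such $u$.

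Fix $n$ and put $t=t(v_n)$ and $Z=X_t\cap\{v_1,\dots,v_{n-1}\}$. Let $W$ consist of the vertices $u\notin Z$ for which $t(u)$ is $t$ or a descendant of $t$. Then $W$ contains $v_n$ and no earlier vertex. A neighbour of a vertex of $W$ lies in a bag at or below $t$, and hence in $W\cup Z$. Thus $\partial U_n\subset Z$ and $w_n\le\#X_t$.

Finally, $(\operatorname{tr}B_n^{1/2})^2\le w_n^2\|B_n\|$, which proves the equivalence. ∎

## 5. Proof of Theorem 3

Orient the edges away from the root. Call a function *additive* at a vertex if its incoming limit is the sum of its outgoing limits.

**Basic identities.** The infimum defining $c(x)$ is attained in $\dot K$ by a function $\tilde h_x$, unique on $T_x$. It is affine on edges and satisfies Kirchhoff's condition at vertices of $T_x$ outside $D$. By Lemma 6(1), it vanishes beyond any vertex of $D$, and
$$\int_{T_x}\tilde h_x'f'=c(x)f(x)\quad(f\in\dot K),\qquad\tilde h_x=\tilde h_x(y)\tilde h_y\ \text{ on }T_y\quad(y\in T_x).\tag{6}$$
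Taking a tent function in (6) gives $\tilde h_x'(x+)=-c(x)$. Hence $\tilde h_x'=-c\tilde h_x$. Since $\tilde h_x$ is affine on edges, it follows that $c'=c^2$.

In particular, $c$ is bounded near the initial vertex of each edge. Let $v$ be the terminal vertex. If $v\in D$, then $c=1/\operatorname{dist}(\cdot,v)$ on the edge. If $v\notin D$, a compactly supported competitor shows that $c$ is bounded near $v$, and Kirchhoff's condition makes $c$ additive at $v$. These facts show that $\tilde h_x=h_x$.

For $y\in T_x$ we have $h_x(y)^2M(y)=\int_{T_y}h_x^2$ and $h_x(y)^2A(y)=\int_{T_y}h_x^2M^2$. On a branch where $M$ and $A$ are finite, they are therefore bounded on each edge and additive outside $D$, and
$$M'=2cM-1,\qquad A'=2cA-M^2.\tag{7}$$

**A Riccati inequality.** Let $F\le c$ be $C^1$ on the open edges of $T_x$ and additive outside $D$. Suppose that $c-F$ is bounded on each edge and that $F'\ge F^2$. Then
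$$\int_{T_x}\big[(f'+Ff)^2+(F'-F^2)f^2\big]\le\|f'\|^2\qquad(f\in K(T_x)).\tag{8}$$
Indeed, the integrand is nonnegative and equals $f'^2+(Ff^2)'$. Integrate it over $T_x\setminus\bigcup_iT_{y_i}$, where the $y_i$ are the midpoints of the edges of one generation. The vertex terms cancel outside $D$. They vanish at $v\in D$, because $f^2=o(\operatorname{dist}(\cdot,v))$ there. The remaining boundary terms satisfy
$$F(y_i)f(y_i)^2\le c(y_i)f(y_i)^2\le\int_{T_{y_i}}f'^2.$$
Letting the generation tend to infinity proves (8).

**The upper bound.** Let $\lambda>0$ with $4\lambda a_\infty<1$. Choose a compact set $C$ whose complement is a finite disjoint union of branches on which $4\lambda A\le M<\infty$. There
$$W=\lambda M+4\lambda^2A\le2\lambda M.$$
By (7),
$$W'=2cW-\lambda-4\lambda^2M^2\le2cW-\lambda-W^2.$$
So $F=c-W$ satisfies $F'\ge F^2+\lambda$. By (8), $\lambda(G\setminus C)\ge\lambda$, and hence $\Sigma\ge\lambda$.

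**The lower bound.** Suppose $\lambda(T_x)>0$. Then $M(x)<\infty$ by Lemma 6(3). Let $u\in K(T_x)$ solve
$$\int u'f'=\int_{T_x}h_xf\qquad(f\in K(T_x)).$$
Then $\|u'\|^2\le M(x)/\lambda(T_x)$.

For $y\in T_x$ inside an edge, take $f=h_y$ on $T_y$, and let $f$ fall linearly to zero on a short segment before $y$. Shrinking the segment and using (6) gives
$$u'(y)+c(y)u(y)=h_x(y)M(y).$$
Now (8) with $F=c$ yields $A(x)\le\|u'\|^2$. Thus $a(x)\le1/\lambda(T_x)$, and Lemma 6(4) gives $a_\infty\le1/\Sigma$.

**Optimality.** Root $G_{1/2}$ at the tip of the first tooth. For $x$ on the shaft, $h_x(y)=y/x$ along the shaft and $h_x$ is constant on each tooth. Hence, as $x\to0$,
$$M(x)=\frac x3+x^{-2}\sum_{x_n<x}x_n^3\sim\frac2x,\qquad A(x)\sim\frac4x.$$
On the $n$th tooth, $n\ge2$, we have $a\le x_n^2/3$. So $a_\infty=2$, while $\Sigma=1/8$ by Theorem 5(a), which is proved independently below. ∎

## 6. Proof of Theorem 4

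On each edge, $\rho$ is the minimum of two affine functions with slopes $\pm1$. For $f\in K$ define $g\ge0$ by
$$g(t)^2=\sum_{\rho(y)=t}f'(y)^2.$$
Then $\int_0^\infty g^2=\|f'\|^2$.

Take a grounded path or ray from $x$ of length less than $\rho(x)+\varepsilon$. Both $f$ and $\rho$ tend to $0$ along it. Consider the points on it at which $\rho$ attains a new minimum. Up to null sets, $\rho$ maps them bijectively onto $(0,\rho(x))$ and preserves measure. The remaining points have measure less than $\varepsilon$, so they contribute at most $\sqrt\varepsilon\|f'\|$ to the integral of $|f'|$. Letting $\varepsilon\to0$ gives
$$|f(x)|\le\int_0^{\rho(x)}g.\tag{9}$$

Apply (2) to the image under $\rho$ of Lebesgue measure on $G\setminus C$. This gives
$$\lambda(G\setminus C)^{-1}\le4\sup_{r>0}r\,\big|\{\rho>r\}\setminus C\big|.$$
The function $\rho$ is bounded, since $V(r)\ge\sup\rho-r$. For fixed $r_0>0$, the supremum over $r\ge r_0$ therefore tends to $0$ as $C$ exhausts $G$. The first estimate follows.

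If $\int_0^1V<\infty$, then $rV(r)\to0$ and the spectrum is discrete. Integration along a grounded path or ray gives $f(x)^2\le2\|f\|\|f'\|$. Together with (9), this yields
$$f(x)^2\le\min(\rho(x),\lambda^{-1/2})\,(\|f'\|^2+\lambda\|f\|^2).$$
For orthonormal eigenfunctions $\psi_j$, Bessel's inequality then gives
$$\sum_j\frac{\psi_j(x)^2}{\lambda_j+\lambda}\le\min(\rho(x),\lambda^{-1/2}).$$
Integrating over $G$ proves the bound on $N(\lambda)$.

For optimality, replace the $n$th tooth of $G_{1/2}$ by $n$ teeth of length $n^{-3/2}$. Then $rV(r)\to2$. For $\chi\in C_c^\infty(\mathbb R)$, take $f=x^{1/2}\chi(L+\log x)$ on the shaft, constant on the teeth. As $L\to\infty$, the support of $f$ leaves every compact set, and
$$\|f'\|^2=\int\big(\chi'^2+\tfrac14\chi^2\big),\qquad\|f\|^2\to2\int\chi^2.$$
Dilating $\chi$ gives $\Sigma\le1/8$. So equality holds in the first estimate. ∎

## 7. Proof of Theorem 5(a)

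Let $o$ be the tip of the first tooth. For $\lambda=k^2>0$ outside $\mathcal R$, there is a unique solution $\varphi$ of $-\varphi''=\lambda\varphi$ that satisfies all vertex conditions and has $\varphi(o)=1$. Indeed, on each tooth such a solution is determined by its value at the base.

### 7.1. The bottom of the spectrum at $\alpha=1/2$

Let $k^2=1/8$, let $f\in H^1$, and let $u$ be the restriction of $f$ to the shaft. The end has infinite volume, so $u(0)=0$. Since $kx_n<\pi/2$, minimising over the $n$th tooth gives
$$\int_{\text{tooth}}(f'^2-k^2f^2)\ge-k\tan(kx_n)u(x_n)^2\ge-\frac18\Big(x_n+\frac{x_n^3}{20}\Big)u(x_n)^2.$$
Here we used $\tan s\le s+\frac25s^3$ for $0\le s\le8^{-1/2}$.

Define a measure $\nu$ on $(0,1]$ by
$$8\nu=dx+\sum_n\Big(x_n+\frac{x_n^3}{20}\Big)\delta_{x_n}+\frac14\delta_1.$$
By convexity, for $0<x\le1$,
$$\sum_{n\le x^{-2}}n^{-1/2}\le\int_{1/2}^{x^{-2}+1/2}s^{-1/2}\,ds\le\frac2x+\frac x2-\sqrt2.$$
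Since $\zeta(3/2)<3$, we get
$$8\nu([x,1])\le1-x+\frac2x+\frac x2-\sqrt2+\frac3{20}+\frac14\le\frac2x.$$
By (2),
$$\|f'\|^2-\tfrac18\|f\|^2\ge\tfrac1{32}u(1)^2.$$
Thus $H\ge1/8$. An eigenfunction for $1/8$ would be a multiple of $\varphi$ vanishing at $x_1$. There is none, because $\varphi(x_1)=\cos k\ne0$.

For $\alpha<1/2$ we have $H\ge0$, and $0$ is not an eigenvalue because the volume is infinite.

### 7.2. Transfer matrices

Fix a compact interval $I\subset(\Sigma_\alpha,\infty)\setminus\mathcal R$. All estimates below are uniform in $\lambda=k^2\in I$.

Let $u_n=\varphi(x_n)$, and let $p_n$ be the derivative of $\varphi$ leaving $x_n$ along the shaft towards $0$. Put $d_n=x_n-x_{n+1}=\alpha n^{-1-\alpha}(1+O(1/n))$. Then
$$u_{n+1}=u_n\cos kd_n+p_n\frac{\sin kd_n}k,$$
$$p_{n+1}=p_n\cos kd_n-ku_n\sin kd_n-k\tan(kx_{n+1})u_{n+1}.$$
Set
$$X_n=(n^{1/4}u_n,\,n^{-1/4}p_n)^{\mathsf T},\quad\varepsilon_n=n^{-1/2-\alpha},\quad\beta_n=\tfrac14n^{\alpha-1/2},\quad b_n=\frac{k\tan kx_n}{x_n}.$$
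Since $1/n\le\varepsilon_n$, Taylor expansion gives
$$X_{n+1}=\big(1+\varepsilon_nL_n+O(\varepsilon_n^2)\big)X_n,\qquad L_n=\begin{pmatrix}\beta_n&\alpha\\-b_n&-\beta_n\end{pmatrix}.$$
The matrix
$$Q_n=\begin{pmatrix}b_n&\beta_n\\\beta_n&\alpha\end{pmatrix}$$
satisfies $Q_nL_n+L_n^{\mathsf T}Q_n=0$. Also $\det Q_n\to\alpha(\lambda-\Sigma_\alpha)>0$. So $Q_n$ is uniformly positive definite for large $n$, and
$$\frac{X_{n+1}^{\mathsf T}Q_{n+1}X_{n+1}}{X_n^{\mathsf T}Q_nX_n}=1+O\big(\varepsilon_n^2+|b_{n+1}-b_n|+|\beta_{n+1}-\beta_n|\big).$$
The errors are uniformly summable, because $\sum\varepsilon_n^2<\infty$ and both $b_n$ and $\beta_n$ are bounded and eventually monotone. Each $X_n$ is nonzero and continuous in $\lambda$. Hence
$$C^{-1}\le|X_n|^2\le C\qquad(n\ge1,\ \lambda\in I).\tag{10}$$

### 7.3. The spectral measure

Let $\eta\in H^1$ represent evaluation at $o$, and let $E$ be the spectral resolution of $H$. Put $d\mu(t)=(1+t)^2\,d\langle E(t)\eta,\eta\rangle$. The Green function of $H$ at $(o,o)$ is
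$$m(z)=\int\frac{d\mu(t)}{t-z}.$$

Let $\Gamma_n$ consist of $[x_n,1]$ and the first $n$ teeth. Consider the problem of finding $g_n\in H^1(\Gamma_n)$ with
$$\int_{\Gamma_n}(g_n'\bar\phi'-zg_n\bar\phi)-i\sqrt n\,g_n(x_n)\bar\phi(x_n)=\bar\phi(o)\qquad(\phi\in H^1(\Gamma_n)).\tag{11}$$
For $\operatorname{Im}z>0$, the homogeneous problem has only the zero solution, as one sees by taking imaginary parts. The same holds for $z\in I$: a homogeneous solution is a multiple of $\varphi$, and $p_n-i\sqrt n\,u_n\ne0$. By the Fredholm alternative, $m_n(z)=g_n(o)$ is analytic in the upper half-plane and across $I$.

Taking $\phi=g_n$ in (11) gives
$$\operatorname{Im}m_n(z)=\operatorname{Im}z\,\|g_n\|^2+\sqrt n\,|g_n(x_n)|^2.$$
For $z\in I$, taking $\phi=\varphi$ gives $g_n(x_n)(p_n-i\sqrt n\,u_n)=1$. Thus $m_n$ is a Herglotz function whose measure has density $1/(\pi|X_n|^2)$ on $I$.

Suppose $\operatorname{Re}z<0<\operatorname{Im}z$. The real part of (11) with $\phi=g_n$ bounds $\|g_n\|_{H^1(\Gamma_n)}$ uniformly. Any local weak limit lies in $H^1(G_\alpha)$ and satisfies the Green function equation against compactly supported test functions. These are dense in $H^1$, since the only end has infinite volume. Therefore $m_n(z)\to m(z)$.

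By normality, this convergence extends to the upper half-plane. The representing measures then converge vaguely. By (10), $\mu$ has a density bounded above and away from zero in the interior of $I$.

### 7.4. Cyclicity

Let $\mathcal N$ consist of the elements of $\operatorname{Ran}E(I)$ orthogonal to the cyclic subspace of $\eta$. This space reduces $H$, and $H$ is bounded on it. Every $f\in\mathcal N$ satisfies $f(o)=\langle(H+1)f,\eta\rangle=0$.

Since $f^{(2j)}=(-H)^jf$, each $f\in\mathcal N$ equals its Taylor series on every closed edge. At the tip $o_n$ of the $n$th tooth, the odd derivatives vanish. So the value of $f$ at distance $s$ from $o_n$ is $(\cos(s\sqrt H)f)(o_n)$. In particular, all elements of $\mathcal N$ vanish on $\Gamma_1$.

Suppose they all vanish on $\Gamma_n$. The vertex conditions for the functions $H^jf$ show that all derivatives of $f$ on the next shaft edge vanish at $x_n$. Hence $f$ vanishes on that edge, and so $(\cos(x_{n+1}\sqrt H)f)(o_{n+1})=0$.

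As $I\cap\mathcal R=\emptyset$, the operator $\cos(x_{n+1}\sqrt H)$ maps $\mathcal N$ onto itself. All elements of $\mathcal N$ therefore vanish at $o_{n+1}$, and hence on $\Gamma_{n+1}$. By induction, $\mathcal N=\{0\}$.

Thus, on the interior of each such $I$, the operator $H$ is unitarily equivalent to multiplication by $t$ in $L^2(dt)$. The remaining set $\mathcal R\cup\{\Sigma_\alpha\}$ is countable. Together with Section 7.1, this proves (a). ∎

## 8. Proof of Theorem 5(b)

The spectrum is discrete by [1, Theorem 3.4]. By monotonicity of $N$, it suffices to treat large $\lambda=k^2\notin\mathcal R$. Constants may depend on $\alpha$.

### 8.1. Separating the teeth from the shaft

The number $N(k^2)$ is the negative index of the form $\|f'\|^2-k^2\|f\|^2$.

The restrictions of $H^1(G_\alpha)$ to the shaft form the space $H^1(0,1)$ if $\alpha>1$, and its subspace $u(0)=0$ if $1/2<\alpha\le1$. Indeed, for $u$ in this space we have $\sum x_nu(x_n)^2<\infty$. So $u$ has an $H^1$ extension that solves $-f''=k^2f$ on each tooth, with Neumann condition at the tip.

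These extensions and the functions vanishing on the shaft are complementary subspaces, orthogonal for the form. Put $\theta_n=kx_n$ and rescale the shaft by $k$. We obtain
$$N(k^2)=L(k)+\operatorname{ind}q,\tag{12}$$
where $\operatorname{ind}$ denotes the negative index and
$$L(k)=\#\{(n,j)\in\mathbb N^2:(j-\tfrac12)\pi<\theta_n\},\qquad q[u]=\int_0^k(u'^2-u^2)-\sum_n\tan(\theta_n)u(\theta_n)^2.$$

### 8.2. The shaft

Let $Y=k^{1/(1+\alpha)}$, so that $\theta_n\ge Y$ exactly when $n\le Y$. Put $\mathcal E=k^{1/(2\alpha)}+Y$ for $\alpha\ne1$, and $\mathcal E=\sqrt k\log k$ for $\alpha=1$. We claim that
$$\operatorname{ind}q=k/\pi+O(\mathcal E).\tag{13}$$

The intervals $(\theta_{n+1},\theta_n)$ with $n\le Y$ have total length at least $k-Y$. One of length $\ell$ supports a negative subspace of dimension at least $\ell/\pi-1$. This proves the lower bound.

For the upper bound, we choose a finite set of *cuts* such that $q\ge0$ on functions vanishing at all cuts. The index is at most the number of cuts. Let $\nu=d\theta+\sum|\tan\theta_n|\delta_{\theta_n}$. We use two rules.

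- If two cuts are at distance at most $\pi$ and no $\theta_n$ lies strictly between them, the contribution of that interval is nonnegative.
- Any interval $J$ can be handled with at most $2+2\sqrt{|J|\nu(J)}$ cuts, including its endpoints. To see this, put $p=\lceil\sqrt{|J|\nu(J)}\rceil$. Cut at $p+1$ equally spaced points and at $p-1$ quantiles of $\nu$. Each resulting open piece has length times mass at most $1$, so Cauchy–Schwarz gives $\int u^2d\nu\le\int u'^2$ on it.

**The range $[Y,k]$.** Cut at the endpoints, at all $\theta_n$ in this range, and at the multiples of $\pi$. This uses $k/\pi+O(Y)$ cuts.

**The range $[1,Y]$.** Cover it by $J_j=[(j-1)\pi,j\pi]\cap[1,Y]$ with $j\le Y$, and put $\omega_j=(Y/j)^{1+1/\alpha}\ge1$. On $J_j$ we have $\theta\ge j$. Since $n=(k/\theta_n)^{1/\alpha}$, a subinterval of $J_j$ of length $r$ contains at most $1+\omega_jr/\alpha$ of the points $\theta_n$.

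The part of $J_j$ within distance $1/\omega_j$ of the pole $(j-\frac12)\pi$ needs $O(1)$ cuts by the first rule. Divide the rest into intervals on which the distance to the pole lies in $[r,2r]$, where $r=2^i/\omega_j<\pi/2$ and $i\ge0$. There are at most two intervals for each $r$.

On each of them $|\tan\theta|\le1/r$, so its $\nu$-mass is $O(\omega_j)$. The second rule uses $O(\sqrt{r\omega_j})$ cuts. Summing over $r$ and then over $j$ gives
$$O\Big(\sum_{j\le Y}\sqrt{\omega_j}\Big)=O\Big(\sum_{j\le Y}(Y/j)^{(1+\alpha)/(2\alpha)}\Big)=O(\mathcal E).$$

**The range $[0,1]$.** Here $\tan\theta\le2\theta$. For $r=2^{-i}$, $i\ge1$, the interval $[r,2r]$ has mass $O(r(k/r)^{1/\alpha})$. It therefore needs $O(1+k^{1/(2\alpha)}r^{1-1/(2\alpha)})$ cuts. Moreover, since $\alpha>1/2$,
$$\int_{(0,r]}\theta\,d\nu=O(k^{1/\alpha}r^{2-1/\alpha}).$$
This is at most $1$ after $O(\log k)$ dyadic steps. A cut at $0$ then handles the remaining interval $[0,r]$, because $u(\theta)^2\le\theta\int_0^ru'^2$ there. The total is $O(\log k+k^{1/(2\alpha)})$ cuts.

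This proves (13).

### 8.3. The teeth

We use Dirichlet's hyperbola method. Put $t=k/\pi$, $P=\lceil t^{1/(1+\alpha)}\rceil$ and $y=tP^{-\alpha}\asymp P$. Separating $n\le P$ from $n>P$ gives
$$L(k)=t\sum_{n\le P}n^{-\alpha}+t^{1/\alpha}\sum_{j-1/2<y}(j-\tfrac12)^{-1/\alpha}-Py+O(P).$$
For $\alpha\ne1$ and $s=1/\alpha$, Euler summation shows that the two sums are
$$\zeta(\alpha)+\frac{P^{1-\alpha}}{1-\alpha}+O(P^{-\alpha})\qquad\text{and}\qquad(2^s-1)\zeta(s)+\frac{y^{1-s}}{1-s}+O(y^{-s}).$$
We have $tP^{1-\alpha}=t^sy^{1-s}=Py$ and $\frac1{1-\alpha}+\frac1{1-s}=1$. The terms in $Py$ therefore cancel, and
$$L(k)=(2^{1/\alpha}-1)\zeta(1/\alpha)t^{1/\alpha}+\zeta(\alpha)t+O(t^{1/(1+\alpha)}).$$

For $\alpha=1$, the two sums are $\log P+\gamma+O(1/P)$ and $\log(4y)+\gamma+O(1/y)$. Since $Py=t$, we get
$$L(k)=t\log(4t)+(2\gamma-1)t+O(\sqrt t).$$
Combining these formulas with (12) and (13) proves (b). ∎
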